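# The number of Gallai colourings of $K_n$ for every number of colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c(n,k)$ be the number of edge colourings of $K_n$ with colours from $\{1,\dots,k\}$ and no rainbow triangle. Bastos, Benevides and Han determined $c(n,k)$ asymptotically for $k\le 2^{n/4300}$. We remove the restriction on $k$: uniformly for all $k\ge3$,
$$c(n,k)=(1+o(1))\left(\binom k2 2^{\binom n2}+(2n-3)!!\,k^{n-1}\right).$$
The number of colours in a typical colouring jumps from $2$ to $n-1$ at $k\sim e\,2^{n/2}/n$, and we find the limit law in the critical window. We also determine the second-order term below the threshold. Finally, for every $j$, we find the asymptotic number of Gallai colourings with exactly $j$ colours. This count has its own transition, at $j=n-4\log_2 n+13/2$.

## 1. Introduction

An edge colouring of the complete graph $K_n$ on $[n]$ is a *Gallai colouring* if no triangle has three different colours. Let $c(n,k)$ be the number of Gallai colourings with colours from $[k]$.

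The *pattern* of a colouring is the partition of the edges into non-empty colour classes. Let $g(n,j)$ be the number of Gallai patterns with exactly $j$ classes. A Gallai colouring uses at most $n-1$ colours [5], so
$$c(n,k)=\sum_{j=1}^{n-1} g(n,j)\,(k)_j,\qquad (k)_j=k(k-1)\cdots(k-j+1).$$

Throughout, $n$ is large, $\log$ has base $2$, and all implied constants are absolute.

### Previous results

Bastos, Benevides, Mota and Sau [4] proved $c(n,3)\le 7(n+1)2^{\binom n2}$. For fixed $k\ge3$, Balogh and Li [2] proved
$$2^{-n}\le c(n,k)\,2^{-\binom n2}-\binom k2\le 2^{-n/(4\log^2 n)}. \tag{1}$$
Independently, Bastos, Benevides and Han [3] proved
$$c(n,k)=\left(\binom k2+o(1)\right)2^{\binom n2} \tag{2}$$
for $k\le 2^{n/4300}$. To my knowledge this is the widest range previously obtained. It implies that almost all Gallai colourings use two colours for such $k$. The journal version of [3] notes that this conclusion fails for $k\ge 2^{n/2}$.

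At the other extreme, Gouge, Hoffman, Johnson, Nunley and Paben [8] described the Gallai colourings with $n-1$ colours by binary trees. Adin, Berenstein, Greenstein, Li, Marmor and Roichman [1] showed that $g(n,n-1)=(2n-3)!!$.

### New results

Put $D=(2n-3)!!$ and $\varepsilon=n^42^{-n/2}$, and let
$$P=\binom k2 2^{\binom n2},\qquad Q=(k)_3\binom{n+1}2 2^{\binom n2-n},\qquad R=D\,k^{n-1}.$$

**Theorem 1.** *Uniformly for all integers $k\ge3$,*
$$c(n,k)=P+(1+O(\varepsilon))(Q+R).$$
*Up to errors $O(\varepsilon(Q+R))$, there are $Q$ colourings with exactly three colours, $R$ with exactly $n-1$ colours, and none with between $4$ and $n-2$ colours.*

**Corollary 2.** *Let $k=k(n)\ge3$ be arbitrary, and let $Z$ be the number of colours used by a uniformly random Gallai colouring with colours from $[k]$.*

*(a) We have $c(n,k)=(1+O(\varepsilon))(P+R)$, and $Z\in\{2,n-1\}$ with probability $1-O(\varepsilon)$.*

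*(b) Define $x_n$ by*
$$k=\frac{e\,2^{n/2}}{n}\left(1+\frac{x_n-2\ln n}{n}\right).$$
*If $x_n\to x\in[-\infty,\infty]$, then*
$$\Pr(Z=2)\to\frac1{1+\sqrt2\,e^{x-3}}.$$

*(c) Formula (2), with its additive $o(1)$, holds if and only if $k=o(2^{n/3}n^{-2/3})$.*

Thus the exponent $1/4300$ becomes $1/3$ in formula (2) and $1/2$ in the statement about typical colourings. Both exponents are optimal. Theorem 1 also closes the gap in (1): the middle expression is asymptotic to $(k)_3\binom{n+1}22^{-n}$.

Our second theorem estimates every $g(n,j)$, including those that contribute negligibly to $c(n,k)$. For $1\le d\le n-3$, put
$$A_d=D\,\frac{(n^2/2)^d}{d!},\qquad B_d=\frac{(2n-3-d)!}{(n-3-d)!\,2^{n-3-d}}\cdot\frac{2^{\binom{d+3}2-1}}{(d+3)!}.$$

**Theorem 3.** *Uniformly for $1\le d\le n-3$,*
$$g(n,n-1-d)=\left(1+O\!\left(\frac{\log^2n}{n}\right)\right)(A_d+B_d).$$

The two remaining values are $g(n,1)=1$ and $g(n,n-1)=D$.

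The two terms correspond to two types of pattern, defined precisely in Section 2.

- A *type I* pattern is built by repeated monochromatic cuts, with $d$ pairs of cuts sharing a colour.
- A *type II* pattern is built from monochromatic cuts and one two-coloured $K_{d+3}$, with no colour shared between these pieces.

**Corollary 4.** *Fix $\gamma>0$. If $2\le j\le n-4\log n+\frac{13}2-\gamma$, then almost all Gallai patterns with $j$ classes are of type II. If $n-4\log n+\frac{13}2+\gamma\le j\le n-2$, then almost all are of type I.*

The proofs in [2] and [3] use containers and vertex-by-vertex extension, respectively. We count decomposition trees instead. Both theorems rest on one inequality, Proposition 8, whose intermediate terms turn out to be negligible.

## 2. Decomposition trees

We use Gallai's structure theorem in the following form.

**Gallai's theorem** ([7]; see [9, Theorem A]). *In every Gallai colouring of $K_n$ with $n\ge2$, the vertices can be partitioned into $m\ge2$ non-empty parts such that the edges between any two parts all have one colour, and at most two colours in total occur between parts.*

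We call such a partition a *Gallai partition*. The induced colouring of $K_m$ is its *quotient*.

A *module* of a colouring is a vertex set $M$ such that each vertex outside $M$ sends only one colour to $M$. It is *proper* if it is not the whole vertex set. A colouring of $K_m$ is *prime* if it has no module $M$ with $2\le|M|\le m-1$. These notions depend only on the pattern.

A *scheme* is an unordered rooted tree with leaf set $[n]$, with the following structure.

- Every internal node has either two children (a *binary* node) or at least four children (a *large* node).
- Every large node carries a prime pattern with exactly two classes on the complete graph whose vertices are its children.

A binary node has one *slot*, consisting of the pair of its children. A large node has two slots, namely the two classes of its pattern. An edge $xy$ of $K_n$ determines a pair of children of the lowest common ancestor of $x$ and $y$, and hence a slot. Every slot receives at least one edge.

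A scheme $\sigma$ and a partition $\pi$ of its slots into $j$ blocks therefore give a pattern with $j$ classes. This pattern is Gallai. To see this, consider the lowest common ancestor of three leaves. If two of the leaves lie below the same child, then two edges of the triangle share a slot. Otherwise all three edges lie in the two slots of one large node.

Call $(\sigma,\pi)$ *reduced* if:

- the two slots of each large node lie in different blocks; and
- whenever a binary node has a binary child, their slots lie in different blocks.

The next three lemmas are standard in substance, and we include their proofs. The first is a version of the modular decomposition, which goes back to [7].

**Lemma 5.** *Every Gallai pattern arises from some pair $(\sigma,\pi)$. Distinct reduced pairs give distinct patterns.*

*Proof.* Take a Gallai partition with the least number $m$ of parts. Its quotient is prime, since otherwise we could merge the parts in a module. A colouring of $K_3$ with at most two colours is not prime, and neither is a monochromatic $K_m$ with $m\ge3$. So either $m=2$, or $m\ge4$ and the quotient has exactly two colours. Recursing inside the parts gives $\sigma$, and grouping the slots by colour gives $\pi$.

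Now let $(\sigma,\pi)$ be reduced, and let $V_1,\dots,V_m$ be the leaf sets below the children of the root. These sets are modules, and their quotient is prime. We show by induction on the number of leaves that every proper module lies inside some $V_i$.

Suppose that a proper module $M$ meets at least two of the $V_i$. The set of indices of the parts it meets is a module of the quotient, so $M$ meets every part. Choose $v\notin M$, say $v\in V_1$. It sends a single colour $\alpha$ to $M$, so all edges leaving $V_1$ have colour $\alpha$. Hence $\{2,\dots,m\}$ is a module of the quotient, which forces $m=2$.

Every vertex of $V_1\setminus M$ sends colour $\alpha$ to $M\cap V_2$, and therefore to all of $M$. Thus the non-empty sets $V_1\cap M$ and $V_1\setminus M$ are joined entirely in colour $\alpha$. Both are proper modules of the colouring on $V_1$. By induction, each lies below a single child of the node corresponding to $V_1$. That node is therefore binary, and its slot has colour $\alpha$. This contradicts reducedness.

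So the $V_i$ are exactly the maximal proper modules, and the pattern determines them. Recursively it determines the whole tree. It then determines the patterns at the large nodes and the partition $\pi$. ∎

**Lemma 6** (see also [6]). *Suppose $\sum_{i\ge2}(i-1)r_i=n-1$, and put $r=\sum_i r_i$. The number of unordered rooted trees with leaf set $[n]$, no node with exactly one child, and $r_i$ nodes with $i$ children for each $i\ge2$, is*
$$\frac{(n+r-1)!}{\prod_i r_i!\,(i!)^{r_i}}.$$

*Proof.* Let $z_i$ mark nodes with $i$ children. The exponential generating function of these trees satisfies $T=x+\sum_{i\ge2}z_iT^i/i!$. Lagrange inversion gives
$$n!\,[x^n]T=(n-1)!\,[y^{n-1}]\Big(1-\sum_{i\ge2}z_i\frac{y^{i-1}}{i!}\Big)^{-n}.$$
The coefficient of $\prod z_i^{r_i}$ is $(n-1)!\binom{n+r-1}{r}r!\big/\prod_i r_i!\,(i!)^{r_i}$, as claimed. ∎

In particular, there are $D$ binary trees.

**Lemma 7.** *For $m\ge4$, the number $p_m$ of prime two-class patterns on $K_m$ satisfies*
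$$\big(1-O(m^22^{-m/2})\big)\,2^{\binom m2-1}\le p_m\le 2^{\binom m2-1}.$$

*Proof.* Each such pattern corresponds to exactly two red/blue colourings, which gives the upper bound.

For the lower bound we may assume that $m$ is large. In a random red/blue colouring, a given $s$-set is a module with probability $2^{-(s-1)(m-s)}$. For $2\le s\le m-1$, put $t=\min(s-1,m-s)\ge1$. Then $\binom ms\le m^{t+1}$ and $(s-1)(m-s)\ge t(m-1)/2$. So the colouring fails to be prime with probability at most
$$2m\sum_{t\ge1}\big(m2^{-(m-1)/2}\big)^t=O(m^22^{-m/2}).\qquad∎$$

Suppose a scheme has $b$ binary nodes and $q$ large nodes, the latter with $m_1,\dots,m_q$ children. Define its *defect* to be $\delta=\sum_i(m_i-3)$. Since $n-1=b+\sum_i(m_i-1)$, its number of slots is
$$b+2q=n-1-\delta. \tag{3}$$

We can now define the two types of pattern with $n-1-d$ classes, for $1\le d\le n-3$.

- **Type I:** the pattern comes from a reduced pair in which all internal nodes are binary, and $\pi$ consists of $d$ pairs together with singletons.
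- **Type II:** the pattern comes from a scheme with exactly one large node, which has $d+3$ children, and $\pi$ consists of singletons.

By Lemma 5, the types are disjoint. By Lemmas 5–7,
$$\big(1-O(d^22^{-d/2})\big)B_d\le\#\{\text{type II patterns}\}\le B_d. \tag{4}$$

## 3. The main inequality

Set $B_0=D$. For $1\le f\le n-3$, write $B_f=N_fu_f$, where
$$N_f=\frac{(2n-3-f)!}{(n-3-f)!\,2^{n-3-f}},\qquad u_f=\frac{2^{\binom{f+3}2-1}}{(f+3)!}.$$
Then $u_1=4/3$ and $N_1=\frac{4(n-2)(n-3)}{2n-3}D$. For $2\le f\le n-3$,
$$\frac{N_f}{N_{f-1}}=\frac{2(n-2-f)}{2n-2-f}\le1,\qquad \frac{u_f}{u_{f-1}}=\frac{2^{f+2}}{f+3}. \tag{5}$$

Put $\rho_f=B_f/B_{f-1}$. These formulas give $1\le\rho_1\le3n$ and
$$\frac{n-2-f}{n}\cdot\frac{2^{f+2}}{f+3}\le\rho_f\le2^f\qquad(2\le f\le n-3). \tag{6}$$
In particular, for $1\le f\le n-3$,
$$\frac{2^f}{n^2}\le\rho_f\le 2n\,2^f,\qquad B_f\le 2nD\,2^{f(f+1)/2}. \tag{7}$$

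From now on let $\lambda=n^2/2$.

**Proposition 8.** *For $0\le d\le n-3$,*
$$g(n,n-1-d)\le\sum_{f=0}^d B_f\,\frac{(\lambda+3nd)^{d-f}}{(d-f)!}.$$

*Proof.* Let $a_\delta$ be the number of schemes of defect $\delta$, so that $a_0=D$. For $\delta,q\ge1$ with $b=n-1-\delta-2q\ge0$, put
$$N_{\delta,q}=\frac{(2n-2-\delta-q)!}{b!\,2^b}.$$
Lemmas 6 and 7 and equation (3) give
$$a_\delta\le\sum_{q}\frac{N_{\delta,q}}{q!}\sum_{\substack{\delta_1+\dots+\delta_q=\delta\\ \delta_i\ge1}}u_{\delta_1}\cdots u_{\delta_q}. \tag{8}$$
Here we used that a multiset of $q$ sizes with multiplicities $r_i$ has $q!/\prod r_i!$ orderings.

We have $N_{\delta,1}=N_\delta$. Since $2n-2-\delta-q\ge2b$,
$$\frac{N_{\delta,q+1}}{N_{\delta,q}}=\frac{4b(b-1)}{2n-2-\delta-q}\le2n$$
whenever both terms are defined. Write $s=q-1$, so that $0\le s\le\delta-1$ in (8). By (5),
$$N_{\delta,q}\le(2n)^sN_\delta\le(2n)^sN_{\delta-s}.$$

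The ratios $u_f/u_{f-1}$ increase with $f$, so $u_xu_y\le u_1u_{x+y-1}$ for $x,y\ge1$. Each product in (8) is therefore at most $(4/3)^su_{\delta-s}$. There are $\binom{\delta-1}s\le\delta^s$ such products. Hence, for $\delta\le d$,
$$a_\delta\le\sum_{s=0}^{\delta}\frac{(3nd)^s}{s!}B_{\delta-s}. \tag{9}$$
This also holds for $\delta=0$, with the convention $0^0=1$.

By Lemma 5 and (3), every pattern with $n-1-d$ classes comes from a scheme of some defect $\delta\le d$, together with a partition of its slots having $t=d-\delta$ fewer blocks than slots. Order the slots, and join the first slot of each block to the other slots in that block. The resulting set of $t$ pairs determines the partition. There are fewer than $n$ slots, so there are at most $\lambda^t/t!$ such partitions. Using (9),
$$g(n,n-1-d)\le\sum_{\delta=0}^d a_\delta\frac{\lambda^{d-\delta}}{(d-\delta)!}\le\sum_{f=0}^dB_f\sum_{s+t=d-f}\frac{(3nd)^s\lambda^t}{s!\,t!}.$$
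The binomial theorem completes the proof. ∎

## 4. Colourings from a given palette

### Proof of Theorem 1

Exactly $P-k(k-2)$ colourings use at most two colours, and $k(k-2)=O(\varepsilon Q)$. It remains to estimate the number $c^*$ of Gallai colourings with at least three colours. Put
$$h=n-4,\qquad K=k+4n^2,\qquad Y_f=B_fK^{h-f}\quad(0\le f\le h).$$
Note that $B_h=\binom{n+1}22^{\binom n2-n}$, so $Q=(k)_3Y_h$.

**Step 1: reduction to a single sum.** For $0\le d\le h$ we have $(k)_{n-1-d}\le(k)_3k^{h-d}$ and $\lambda+3nd\le4n^2$. Proposition 8 and the inequality $1/t!\le\binom{h-f}t$ give
$$c^*\le(k)_3\sum_{f=0}^hB_f\sum_{t=0}^{h-f}\frac{(4n^2)^t}{t!}k^{h-f-t}\le(k)_3\sum_{f=0}^hY_f. \tag{10}$$

**Step 2: the end terms dominate.** Let $0<f<h$. Let $G_1$ be the geometric mean of $\rho_1,\dots,\rho_f$, and let $G_2$ be that of $\rho_{f+1},\dots,\rho_h$. The average indices in these two lists differ by $h/2$. So (7) gives
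$$G_1/G_2\le\eta:=2n^32^{-h/2}.$$
In the following quotient the powers of $K$ cancel:
$$\frac{Y_f}{Y_0^{1-f/h}\,Y_h^{f/h}}=\Big(\frac{G_1}{G_2}\Big)^{f(h-f)/h}.$$
Therefore $Y_f\le\eta^{f(h-f)/h}(Y_0+Y_h)$, whatever the value of $k$.

For $f\in\{1,h-1\}$, the factor is $\eta^{1-1/h}\le\sqrt2\,\eta$. For $2\le f\le h-2$, it is at most $\eta^{3/2}$. The factors thus sum to at most $3\eta+n\eta^{3/2}=O(\varepsilon)$, and (10) yields
$$c^*\le(1+O(\varepsilon))\big(Q+(k)_3DK^h\big). \tag{11}$$

**Step 3: comparison with $R$.** We claim that
$$(k)_3DK^h=R+O(\varepsilon(Q+R)),\qquad D\,(k)_{n-1}=R+O(\varepsilon(Q+R)). \tag{12}$$

Put $\kappa=2^{n/2}/n$. If $k\ge\kappa$, both left-hand sides equal $(1+O(n^3/k))R$, and $n^3/k\le\varepsilon$.

Suppose $k<\kappa$. Then $K^h\le(\kappa+4n^2)^h=O(\kappa^h)$. Stirling's formula gives
$$D=(1+O(1/n))\,\frac{\sqrt2}{2n}\Big(\frac{2n}e\Big)^n. \tag{13}$$
Hence $DK^h=O(n^3e^{-n}2^{n^2/2-n})$, while $B_h\ge\frac12n^22^{n^2/2-3n/2}$. Since $e>2$,
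$$\frac{DK^h}{B_h}=O\big(n(\sqrt2/e)^n\big)=O(\varepsilon).$$
Also $k^3\le5(k)_3$ for $k\ge3$. Thus
$$D\,(k)_{n-1}\le R\le5(k)_3DK^h=O(\varepsilon Q)\qquad(k<\kappa). \tag{14}$$
This proves (12).

**Step 4: conclusion.** By (11) and (12), $c^*\le(1+O(\varepsilon))(Q+R)$.

By (4) with $d=h$, at least $(1-O(\varepsilon))Q$ colourings use exactly three colours. By Lemma 5 and (12), binary trees give $D(k)_{n-1}=R+O(\varepsilon(Q+R))$ colourings with exactly $n-1$ colours. The sum of these two lower bounds matches the upper bound up to $O(\varepsilon(Q+R))$. All assertions of the theorem follow. ∎

### Proof of Corollary 2

(a) By Theorem 1, it suffices to show that $Q=O(\varepsilon(P+R))$, as the $k$ monochromatic colourings are negligible. If $k\le2^{n/2}$, then
$$Q/P=(k-2)n(n+1)2^{-n}=O(\varepsilon).$$
If $k>2^{n/2}$, then
$$Q/R\le B_h/(Dk^h)\le n^22^{n/2}/D=O(\varepsilon).$$

(b) Exactly $P-k(k-1)$ colourings have $Z=2$. By (a), $\Pr(Z=2)=P/(P+R)+O(\varepsilon)$. Put $k_0=e2^{n/2}/n$. From (13) and the identity $\binom n2-1=\frac{(n-3)(n+2)}2+2$, we obtain
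$$\frac RP=\frac k{k-1}\cdot\frac{Dk^{n-3}}{2^{\binom n2-1}}=(1+O(1/n))\,\frac k{k-1}\cdot\frac{\sqrt2\,n^2}{e^3}\Big(\frac k{k_0}\Big)^{n-3}.$$
If $x$ is finite, then $k\to\infty$ and $n^2(k/k_0)^{n-3}\to e^x$. Hence $R/P\to\sqrt2\,e^{x-3}$. The cases $x=\pm\infty$ follow because $n^2(k/k_0)^{n-3}$ increases with $x_n$ and $1\le k/(k-1)\le3/2$.

(c) By Theorem 1, formula (2) holds if and only if $Q+R=o\big(2^{\binom n2}\big)$. We have $Q\,2^{-\binom n2}=\Theta(k^3n^22^{-n})$, so the stated condition is necessary. It is also sufficient, because it implies $k<\kappa$, and then $R=O(\varepsilon Q)$ by (14). ∎

## 5. Colourings with a prescribed number of colours

Put $\ell=\log n$ and $\theta=\ell^2/n$.

### Proof of Theorem 3

We prove the upper bound
$$g(n,n-1-d)\le(1+O(\theta))(A_d+B_d) \tag{15}$$
and the lower bounds
$$\begin{aligned}\#\{\text{type I patterns}\}&\ge A_d-O(\theta(A_d+B_d)),\\ \#\{\text{type II patterns}\}&\ge B_d-O(\theta(A_d+B_d)).\end{aligned} \tag{16}$$
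Since the types are disjoint, these imply the theorem.

**Case 1: $d\ge10\ell$.** For $1\le t\le d$, the average of $d-t+1,\dots,d$ is at least $d/2$. By (7),
$$B_{d-t}/B_d\le(n^22^{-d/2})^t\le n^{-3t}.$$
Proposition 8 now gives
$$g(n,n-1-d)\le B_d\sum_{t\ge0}\frac{(4/n)^t}{t!}=e^{4/n}B_d,$$
which proves (15). Taking $t=d$ also gives
$$A_d\le B_0\lambda^d\le(\lambda/n^3)^dB_d\le B_d/n. \tag{17}$$
So the first bound in (16) is trivial. The second follows from (4).

**Case 2: $d<10\ell$.** Put
$$X_f=B_f\frac{\lambda^{d-f}}{(d-f)!}\qquad(0\le f\le d),$$
so that $X_0=A_d$ and $X_d=B_d$. Since $(1+3nd/\lambda)^d=1+O(\theta)$, Proposition 8 gives
$$g(n,n-1-d)\le(1+O(\theta))\sum_{f=0}^dX_f.$$

For $1\le f\le\min(d,3\ell)$, inequality (7) gives
$$\frac{X_f}{X_0}\le2n\left(\frac{2^{(f+1)/2}\,d}{\lambda}\right)^f.$$
The expression in brackets is $O(\ell/n^2)$ for $f\le5$, and it is $O(\ell/\sqrt n)$ throughout this range. Therefore
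$$\sum_{1\le f\le\min(d,3\ell)}X_f=O\left(\frac\ell n+n\Big(\frac{\ell}{\sqrt n}\Big)^6\right)A_d=O(\theta A_d). \tag{18}$$

For $3\ell<f<d$, inequality (6) gives $\rho_{f+1}=\Omega(n^3/\ell)$. Hence
$$\frac{X_f}{X_{f+1}}=\frac{\lambda}{(d-f)\rho_{f+1}}=O(\ell/n).$$
These terms therefore sum to $O(\theta B_d)$. This proves (15).

To count type I patterns, choose one of the $D$ binary trees. Then choose $d$ disjoint pairs among its $n-1$ internal nodes, avoiding the $n-2$ parent–child pairs. By Lemma 5, different choices give different patterns. So their number is at least
$$\frac D{d!}\prod_{i=0}^{d-1}\left(\binom{n-1-2i}2-n\right)=(1-O(d^2/n))A_d.$$
This is the first bound in (16).

If $d>3\ell$, the second bound follows from (4). If $d\le3\ell$, it is trivial, since $B_d=X_d=O(\theta A_d)$ by (18). ∎

### Proof of Corollary 4

Put $d=n-1-j$ and $y=d-4\ell+15/2$. By (15) and (16), it suffices to show that $B_d/A_d\to\infty$ when $y\ge\gamma$, and that $B_d/A_d\to0$ when $y\le-\gamma$. The ranges $d\ge10\ell$ and $d\le3\ell$ are covered by (17) and (18).

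Suppose $3\ell<d<10\ell$. By (5), $N_d=(1-O(\theta))N_1=\Theta(nD)$. Consequently
$$\begin{aligned}\log\frac{B_d}{A_d}&=\ell+\binom{d+3}2-d(2\ell-1)+O(\log\ell)\\&=\ell+\frac d2\,(d+7-4\ell)+O(\log\ell)\\&=\frac{(2d-1)\,y}4+O(\log\ell).\end{aligned}$$
Since $d>3\ell$, this tends to $+\infty$ when $y\ge\gamma$ and to $-\infty$ when $y\le-\gamma$. ∎
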